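\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Critical Choquard equations with combined nonlinearities]
{Uniqueness and exact asymptotic profiles for critical Choquard equations with combined attractive nonlinearities}
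\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions $u\in H^1(\R^N)$ of
\[
-\Delta u+\eps u=(I_\alpha*u^p)u^{p-1}+u^{q-1}\quad\text{in }\R^N,
\]
where $N\ge3$, $\alpha\in(0,N)$, and exactly one exponent is critical: $p=\frac{N+\alpha}N$, $p=\frac{N+\alpha}{N-2}$ or $q=\frac{2N}{N-2}$. In the limit of $\eps$ in which the critical term dominates, we determine the number of positive solutions for every value of the subcritical exponent. Up to translations it is one or zero, according to an explicit inequality. No symmetry or energy bound is assumed, and $p<2$ is allowed. The solution is nondegenerate and is a $C^1$ function of $\eps$. We find its asymptotic profile with exact constants, and the asymptotics of the derivative of its mass. We also show that away from this limit uniqueness can fail, even for ground states.
\end{abstract}
\maketitle

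\section{Introduction}

This paper is about standing waves of the equation
\begin{equation}\label{nls}
i\psi_t=\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+|\psi|^{q-2}\psi\quad\text{in }\R^N\times\R .
\end{equation}
Here $N\ge3$, $\frac{N+\alpha}N\le p\le\frac{N+\alpha}{N-2}$, $2<q\le2^*:=\frac{2N}{N-2}$, and
\[
I_\alpha(x)=c_\alpha|x|^{\alpha-N},\qquad c_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)},\qquad 0<\alpha<N,
\]
is the Riesz potential. Equation \eqref{nls} is a nonlocal counterpart of the Schr\"odinger equation with two powers \cite{TVZ}, and it contains the Gross--Pitaevskii--Poisson model of self-gravitating condensates \cite{Ch}. The function $\psi=e^{-i\eps t}u(x)$, $\eps>0$, solves \eqref{nls} when
\begin{equation}\tag{$P_\eps$}
-\Delta u+\eps u=(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u\quad\text{in }\R^N .
\end{equation}
Along a family $u_\eps$ of solutions, the mass
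\[
M(\eps)=\|u_\eps\|_2^2
\]
is of special interest. The sign of $M'$ enters the stability criterion of \cite{GSS}, and the equation $M(\eps)=c^2$ produces normalized solutions.

Ma and Moroz \cite{MM} found the limit profiles of ground states of $(P_\eps)$ and the order of magnitude of their norms. Their three principal theorems concern the limits in which a critical nonlinearity dominates. In these limits we count all positive solutions, compute the constants, and determine $M'$. The next two propositions follow from the theorems of Section 2. Solutions always belong to $H^1(\R^N)$ and are counted up to translations.

\begin{proposition}\label{pL}
Let $p=\frac{N+\alpha}N$, $q<2^*$ and $q\ne q_1:=2+\frac{4\alpha}{N(2+\alpha)}$. Let $\eps$ be sufficiently large if $q<q_1$, and sufficiently small if $q>q_1$.

$(I)$ If $q\ge2+\frac4N$, then $(P_\eps)$ has no positive solution.

$(II)$ If $q<2+\frac4N$, then $(P_\eps)$ has exactly one positive solution. Its mass is of class $C^1$, and in the corresponding limit $\eps^{-N/\alpha}M(\eps)$ has a positive limit and $\eps M'(\eps)/M(\eps)\to N/\alpha$.
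\end{proposition}

\begin{proposition}\label{pU}
Assume either $p=\frac{N+\alpha}{N-2}$, $q<2^*$ and $s:=N-\frac{N-2}2q$, or $q=2^*$, $\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}$ and $s:=N+\alpha-(N-2)p$. Put $k=\min\{2,N-2\}$ and let $\eps$ be sufficiently large.

$(I)$ If $s\ge k$, then $(P_\eps)$ has no positive solution.

$(II)$ If $s<k$, then $(P_\eps)$ has exactly one positive solution. Its mass is of class $C^1$, and as $\eps\to\infty$,
\[
M(\eps)\simeq M_\infty\begin{cases}\eps^{-\frac2{2-s}},&N\ge5,\\ \eps^{-\frac2{2-s}}(\ln\eps)^{-\frac s{2-s}},&N=4,\\ \eps^{-\frac{2-s}{2-2s}},&N=3,\end{cases}
\qquad\quad \frac{\eps M'(\eps)}{M(\eps)}\to-1-\frac{ks}{2(k-s)} .
\]
The constant $M_\infty>0$ is given in \eqref{Minf}.
\end{proposition}

\begin{corollary}\label{cor}
In the situation of Proposition \ref{pU} $(II)$ there are $\eps_\infty,c_*>0$ such that for each $c\in(0,c_*)$ exactly one pair $(u,\eps)$ with $u>0$ and $\eps>\eps_\infty$ satisfies $(P_\eps)$ and $\|u\|_2=c$.
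\end{corollary}

\begin{remark}[Earlier work on $(P_\eps)$]
Ground states were constructed by Li and Ma \cite{LM}. The results of \cite{MM} appeared in \cite{MM1,MM2}, and were extended to more general nonlinearities in \cite{MM3,LMW,MW}. These works concern ground states, and determine the concentration scale in general only up to a bounded factor. The case $q=2^*$, $N=4$, $1+\frac\alpha2<p\le2$ is listed as open in \cite[Remark 2.2]{MM}.

Parts $(I)$ above were known, in most cases, for minimizers on the Nehari manifold \cite{Ma,MM3}. The range $q=2^*$, $N=3$, $1+\alpha<p\le2$ is left open in \cite{Ma}, where it is also noted that uniqueness and nondegeneracy had not been addressed for the combined equation.

The sign of $M'$ is stated in \cite{MM} under the hypothesis $M\in C^1$, as a consequence of two-sided power bounds on $M$ \cite[Lemma 1.1]{MM}. Such bounds do not determine this sign, as the function $\eps(2+\sin\frac1\eps)$ shows near $0$. We therefore compute $M'$ directly.
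\end{remark}

\begin{remark}[Related equations]
For local equations with two powers, limit profiles were studied in \cite{MMu}. For a Sobolev critical and a subcritical focusing power, uniqueness of ground states at high frequency is due to Akahori, Ibrahim, Ikoma, Kikuchi and Nawa \cite{AIIKN} for $N\ge5$ and to Akahori and Murata \cite{AM} for $N=3,4$. Coles and Gustafson \cite{CG} gave a precise description for $N=3$. For the subcritical Choquard equation without a local term, Fan, Li and Zhang \cite{FLZ} recently proved symmetry of all positive solutions, and uniqueness and nondegeneracy when $p\ge2$; see also \cite{XZZ}.
\end{remark}

\noindent\textbf{Organization of the paper.} The main theorems are stated in Section 2, and Section 3 collects the tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. Section 7 contains the example of non-uniqueness and the proofs of the statements above.

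\smallskip
\noindent\textbf{Basic notations.} We write $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\R^N)$, $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$, $r=|x|$ and $B_R=\{r<R\}$. The relation $f\simeq g$ means $f/g\to1$. The letters $C,c$ denote positive constants that do not depend on the small parameter or on the solution. HLS stands for Hardy--Littlewood--Sobolev, and $\tilde p=\frac{2Np}{N+\alpha}$. Results of \cite{MM} are numbered as in the first arXiv version.

\section{Main Results}

A rescaling, recalled in Section 7, turns $(P_\eps)$ into
\begin{equation}\tag{$Q_\lambda$}
-\Delta v+v=\mu(I_\alpha*|v|^p)|v|^{p-2}v+\nu|v|^{q-2}v\quad\text{in }\R^N,
\end{equation}
where the critical term has coefficient $1$ and the subcritical term has a coefficient $\lambda>0$. Put $\cD(u)=\frac1{2p}\int(I_\alpha*|u|^p)|u|^p$ and $\cQ(u)=\frac1q\int|u|^q$. The action is
\[
J_\lambda(v)=\tfrac12\|v\|^2-F(v)-\lambda G(v).
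\]
We treat together the lower HLS, the upper HLS and the Sobolev critical cases:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
&\text{exponents}&(\mu,\nu)&(F,G)&a&s\\\hline
{\rm(L)}&p=\frac{N+\alpha}N,\ 2<q<2^*&(1,\lambda)&(\cD,\cQ)&\frac N2&aq-N\\
{\rm(U)}&p=\frac{N+\alpha}{N-2},\ 2<q<2^*&(1,\lambda)&(\cD,\cQ)&\frac{N-2}2&N-aq\\
{\rm(S)}&q=2^*,\ \frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}&(\lambda,1)&(\cQ,\cD)&\frac{N-2}2&N+\alpha-2ap
\end{array}
\]
Let $d_F,d_G>2$ be the degrees of homogeneity of $F$ and $G$. In all cases $0<s<d_G$. Put $k=2$ in (L), and $k=\min\{2,N-2\}$ in (U) and (S). The condition $s<k$ is the range of the following existence theorem (see also \cite[Theorems A--C and Lemma 3.2]{MM}).

\begin{theoremA}[\cite{LM}]
If $s<k$, then for every $\lambda>0$ there is a positive, radial, radially nonincreasing solution of $(Q_\lambda)$ with action $m_\lambda:=\inf_{u\ne0}\max_{t>0}J_\lambda(tu)$.
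\end{theoremA}

Solutions with action $m_\lambda$ are called ground states. Define $X$, $Y$ and the dilations $T_\rho u(x)=r_0^{-a}u(x/r_0)$ by
\[
(X,Y,r_0)=(L^2,D^{1,2},1/\rho)\ \text{ in (L)},\qquad (X,Y,r_0)=(D^{1,2},L^2,\rho)\ \text{ in (U), (S)},
\]
where $D^{1,2}$ has the norm $\|\nabla u\|_2$. Then $\|u\|^2=\|u\|_X^2+\|u\|_Y^2$ and
\begin{equation}\label{scal}
\|T_\rho u\|_X=\|u\|_X,\quad F(T_\rho u)=F(u),\quad \|T_\rho u\|_Y=\rho\|u\|_Y,\quad G(T_\rho u)=\rho^sG(u).
\end{equation}
The limit equation $(W,\cdot)_X=F'(W)$ is solved by
\[
W(x)=c_0(1+|x|^2)^{-a}.
\]
With $\Gamma_\alpha=2^{-\alpha}\Gamma(\frac{N-\alpha}2)/\Gamma(\frac{N+\alpha}2)$, the constant is given by $\Gamma_\alpha c_0^{2p-2}=1$ in (L), by $\Gamma_\alpha c_0^{2p-2}=N(N-2)$ in (U), and by $c_0^{2^*-2}=N(N-2)$ in (S). If $s<k$, then $G(W)<\infty$. We have $W\in H^1$ except in (U), (S) with $N=3,4$. Put
\[
G_*=sG(W),\qquad B_*=\begin{cases}\|W\|_Y^2&\text{in (L), and in (U), (S) with }N\ge5,\\ 2\pi^2c_0^2&\text{in (U), (S) with }N=4,\\ 2\pi c_0^2&\text{in (U), (S) with }N=3,\end{cases}
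\]
\begin{equation}\label{rho}
\rho_\lambda=\Big(\frac{(2-s)G_*\lambda}{B_*\ln(1/\lambda)}\Big)^{\frac1{2-s}}\ \text{ in (U), (S) with }N=4,\qquad
\rho_\lambda=\Big(\frac{G_*\lambda}{B_*}\Big)^{\frac1{k-s}}\ \text{ otherwise}.
\end{equation}

\begin{theorem}\label{T1}
Assume {\rm(L)}, {\rm(U)} or {\rm(S)}. Every positive solution of $(Q_\lambda)$ is, after a translation, radial and radially nonincreasing.

$(I)$ If $s\ge k$, then $(Q_\lambda)$ has no positive solution for small $\lambda>0$.

$(II)$ If $s<k$ and $v_\lambda$ is any family of positive radial solutions, then as $\lambda\to0$,
\[
T_{\rho_\lambda}^{-1}v_\lambda\to W\quad\text{in $X$ and in $L^\sigma$ for all $\tfrac N{2a}<\sigma\le\infty$},\qquad
\|v_\lambda\|_Y^2=s\lambda G(v_\lambda)\simeq G_*\lambda\rho_\lambda^s .
\]
If $W\in H^1$, the convergence also holds in $H^1$.
\end{theorem}

\begin{theorem}\label{T2}
If $s<k$, there is $\lambda_0>0$ such that for $\lambda\in(0,\lambda_0)$ equation $(Q_\lambda)$ has exactly one positive solution $v=v_\lambda$, up to translations. It is nondegenerate: the kernel in $H^1(\R^N)$ of
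\[
L_v\phi=-\Delta\phi+\phi-\mu(p-1)(I_\alpha*v^p)v^{p-2}\phi-\mu p\,v^{p-1}I_\alpha*(v^{p-1}\phi)-\nu(q-1)v^{q-2}\phi
\]
is spanned by $\partial_1v,\dots,\partial_Nv$.
\end{theorem}

\begin{theorem}\label{T3}
If $s<k$ and $\lambda_0$ is small, the radial solutions $v_\lambda$ form a $C^1$ curve $(0,\lambda_0)\to H^1(\R^N)$. Put $\beta_\lambda=\|v_\lambda\|_Y^2$ and $m_0=\frac12\|W\|_X^2-F(W)$. As $\lambda\to0$,
\[
\frac\lambda{\beta_\lambda}\frac{d\beta_\lambda}{d\lambda}\to\frac k{k-s},\qquad
m_0-m_\lambda\simeq\frac{k-s}{ks}\beta_\lambda,\qquad \lambda\frac d{d\lambda}\|v_\lambda\|_X^2=O(\beta_\lambda),
\]
\[
\|v_\lambda\|_X^2=\|W\|_X^2-\Big(1+\frac{2(kd_G-sd_F)}{ks(d_F-2)}+o(1)\Big)\beta_\lambda .
\]
\end{theorem}

It is natural to ask whether uniqueness holds for all $\lambda>0$ when $s<k$. In general it does not.

\begin{theorem}\label{T4}
Let $N\ge3$ and assume {\rm(L)}. For every $\alpha<N$ sufficiently close to $N$ there is $q_\alpha<2+\frac4N$ with the following property. If $q_\alpha<q<2+\frac4N$, then for some $\lambda>0$ equation $(Q_\lambda)$ has two distinct positive radial ground states.
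\end{theorem}

\begin{remark}
There are two main difficulties. First, an arbitrary positive solution has no a priori energy bound and could consist of many bubbles. We exclude a second bubble by the sign of a local Poho\v zaev functional. This is the classical strategy of blow-up analysis for the scalar curvature equation, see \cite{Li95}. The new point is that the nonlocal interaction across a neck has the right sign, and is large enough, for every $p>1$ (Lemma \ref{neck}).

Second, $J_\lambda$ is not $C^2$ when $p<2$. We control the singular part of the linearization by inequality \eqref{hardy}, which was used in \cite{FLZ} to move planes. Comparing the solution with a projected bubble, in the spirit of \cite{Rey}, then gives the exact constants by energy estimates.
\end{remark}

\section{Preliminaries}

For $u>0$ we write $A_u=I_\alpha*u^p$ and $V_u=A_uu^{p-2}$. We put $\theta=p-1$ if $p<2$ and $\theta=0$ if $p\ge2$, so that $\theta<1$.

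By \cite{LM} (see \cite[Lemma 3.1]{MM}), every solution of $(Q_\lambda)$ belongs to $W^{2,\sigma}_{loc}$ for all $\sigma<\infty$ and satisfies
\[
\tfrac{N-2}2\|\nabla v\|_2^2+\tfrac N2\|v\|_2^2=(N+\alpha)\mu\cD(v)+N\nu\cQ(v).
\]
Together with $J_\lambda'(v)v=0$ this gives
\begin{equation}\label{poh}
\beta:=\|v\|_Y^2=s\lambda G(v),\qquad \|v\|_X^2=d_FF(v)+\big(\tfrac{d_G}s-1\big)\beta .
\end{equation}

\begin{lemma}\label{sym}
Every positive solution $v$ satisfies
\begin{equation}\label{hardy}
\int(\mu V_v+\nu v^{q-2})\phi^2\le\|\phi\|^2\qquad\text{for all }\phi\in H^1,
\end{equation}
and is radial and radially nonincreasing about some point.
\end{lemma}

\begin{proof}
Testing the equation with $\phi^2/v$ gives \eqref{hardy} for $\phi\in C_c^\infty$, and Fatou's lemma extends it to $H^1$. For the symmetry we follow \cite{FLZ}. Let $v_h$ be the reflection of $v$ in $\{x_1=h\}$, let $E_h=\{x_1>h,\ v>v_h\}$ and $\phi=(v-v_h)\one_{E_h}$. On $\{x_1>h\}$ we have $A_v-A_{v_h}\le pI_\alpha*(v^{p-1}\phi)$. Hence on $E_h$,
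\[
A_vv^{p-1}-A_{v_h}v_h^{p-1}\le pv^{p-1}I_\alpha*(v^{p-1}\phi)+(p-1)V_*\phi,
\]
where $V_*=V_{v_h}$ if $p<2$ and $V_*=V_v$ if $p\ge2$. Test the difference of the equations with $\phi$, and use \eqref{hardy} for $v_h$ if $p<2$. The H\"older and HLS inequalities give
\[
(1-\theta)\|\phi\|^2\le C_v\Big(\|v\|_{L^{\tilde p}(E_h)}^{2p-2}+\|v\|^{q-2}_{L^q(E_h)}+\|A_v\|_{L^{2N/(N-\alpha)}(E_h)}\Big)\|\phi\|^2 .
\]
So $E_h$ is empty when the bracket is small, in particular for large $h$. Let $h_*$ be the infimum of those $h$ for which $E_{h'}$ is empty for all $h'\ge h$. It is finite because $v\in L^2$. If $v\not\equiv v_{h_*}$, the strong maximum principle gives $v<v_{h_*}$ on $\{x_1>h_*\}$. Then $\one_{E_h}\to0$ a.e.\ as $h\uparrow h_*$ and the bracket tends to $0$, a contradiction. The direction is arbitrary, and the claim follows.
\end{proof}

From now on solutions are positive and centred at $0$. They are bounded and of class $C^2$.

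\begin{lemma}\label{ptw}
For each $\epsilon>0$, every solution satisfies
\[
c\mu r^\alpha v^{2p-2}\le\mu V_v\le1+\epsilon+C_\epsilon r^{-2},\qquad \nu v^{q-2}\le1+Cr^{-2}.
\]
\end{lemma}

\begin{proof}
Let $h=I_\alpha*\one_{B_1}$. The first inequality follows from $A_v(r)\ge h(1)r^\alpha v(r)^p$. The function $h$ is positive and continuous, and $h(r)\simeq Cr^{\alpha-N}$ at infinity. So $t\mapsto\ln h(e^t)$ is uniformly continuous on $\R$. By the layer cake formula, $A_v$ is a superposition of dilates of $h$. Hence there is $\delta=\delta(\epsilon)$ such that $A_v(r)\le(1+\epsilon)A_v(x)$ for $e^{-\delta}r<|x|<e^\delta r$.

On one of the annuli $\{e^{-\delta}r<|x|<r\}$, $\{r<|x|<e^\delta r\}$ we have $v^{p-2}\ge v(r)^{p-2}$. Applying \eqref{hardy} to the first Dirichlet eigenfunction of that annulus gives $\mu V_v(r)\le(1+\epsilon)(1+C_\delta r^{-2})$. The last bound follows in the same way from the inner annulus.
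\end{proof}

We use the following known classification results.

\begin{lemma}\label{class}
$(i)$ {\rm\cite{CLO,Li04}} A positive continuous solution of $A=I_\alpha*A^{\frac{N+\alpha}{N-\alpha}}$ has the form $C(t^2+|x-x_0|^2)^{-\frac{N-\alpha}2}$.

$(ii)$ {\rm\cite{Le}} If $0<\alpha<N$ and $p=\frac{N+\alpha}{N-2}$, a positive classical solution of $-\Delta w=(I_\alpha*w^p)w^{p-1}$ in $\R^N$ has the form $C(t^2+|x-x_0|^2)^{-\frac{N-2}2}$.
\end{lemma}

Let $Z=\frac d{d\tau}T_{e^\tau}|_{\tau=0}=\pm(a+x\cdot\nabla)$ and $\cZ=\operatorname{span}\{ZW,\partial_1W,\dots,\partial_NW\}$. The next lemma is also known \cite{Rey,CFW,LLTX}; we recall the short proof.

\begin{lemma}\label{ndW}
The solutions $\phi\in X$ of $(\phi,\cdot)_X=F''(W)\phi$ are the elements of $\cZ$.
\end{lemma}

\begin{proof}
Write $\phi=W\Phi$. By stereographic projection, $\Phi\in L^2(\Sp^N)$. If $\Phi$ is a spherical harmonic of degree $l$, the Funk--Hecke formula gives
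\[
I_\alpha*\big((1+r^2)^{-\frac{N+\alpha}2}\Phi\big)=\Gamma_\alpha e_l(\alpha)(1+r^2)^{-\frac{N-\alpha}2}\Phi,\qquad e_l(\alpha)=\prod_{j=0}^{l-1}\frac{2j+N-\alpha}{2j+N+\alpha}.
\]
So the equation says that $\Phi$ is fixed by an operator which acts in degree $l$ as multiplication by $p-1+pe_l(\alpha)$ in (L), by $e_l(2)(p-1+pe_l(\alpha))$ in (U), and by $(2^*-1)e_l(2)$ in (S). These numbers decrease strictly in $l$ and equal $1$ at $l=1$. The solution space thus has dimension $N+1$, and it contains $\cZ$.
\end{proof}

We next write differences of the nonlinearities as linear operators. For $u,v>0$ let $[u,v]_m=\frac{u^m-v^m}{u-v}$, with the value $mv^{m-1}$ where $u=v$. Put
\[
\cV_0=\big(A_v\one_{\{u\ge v\}}+A_u\one_{\{u<v\}}\big)[u,v]_{p-1},\qquad \cV=\cV_0\ \text{ if }p<2,\qquad\cV=0\ \text{ if }p\ge2,
\]
\[
\cK_\cD\phi=\max\{u,v\}^{p-1}I_\alpha*([u,v]_p\phi)+(\cV_0-\cV)\phi,\qquad \cK_\cQ\phi=[u,v]_{q-1}\phi .
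\]
These objects depend on $(u,v)$. We have $\cD'(u)-\cD'(v)=(\cK_\cD+\cV)(u-v)$ and $\cQ'(u)-\cQ'(v)=\cK_\cQ(u-v)$. Hence
\[
J_\lambda'(u)-J_\lambda'(v)=\cL_\lambda(u,v)(u-v),\qquad \cL_\lambda(u,v):=-\Delta+1-\cK_F-\lambda\cK_G-\mu\cV,
\]
and $\cL_\lambda(v,v)=L_v$. Call $\phi$ \emph{adapted} to $(u,v)$ if $u=v$, or if $\phi$ is a positive multiple of $u-v$. By concavity of $t^{p-1}$ for $p<2$,
\begin{equation}\label{adapt}
0\le\cV\le\theta\max\{V_u,V_v\},\qquad \int\cV\phi^2\le\theta\int(V_v\phi_+^2+V_u\phi_-^2)\quad\text{for adapted }\phi .
\end{equation}

\begin{lemma}\label{sec}
$(i)$ Let $\sigma=\tilde p$ for $\cK=\cK_\cD$ and $\sigma=q$ for $\cK=\cK_\cQ$. The operator $\cK(u,v):L^\sigma\to L^{\sigma'}$ is bounded, uniformly for $u,v$ in bounded subsets of $L^\sigma$. If $u_n,v_n\to v>0$ in $L^\sigma$, then $\cK(u_n,v_n)\to\cK(v,v)$ in operator norm. Moreover $\cK(v,v):H^1\to H^{-1}$ and $\cK_F(W,W):X\to X^*$ are compact.

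$(ii)$ $G$ is convex, and $\|G'(u)\|_{H^{-1}}\le CG(u)^{1-1/d_G}$.
\end{lemma}

\begin{proof}
(i) The coefficients $\max\{u,v\}^{p-1}$ and $[u,v]_p$ depend continuously on $(u,v)$ in $L^{\tilde p/(p-1)}$. So does $[u,v]_{q-1}$ in $L^{q/(q-2)}$ and, on the diagonal and for $p\ge2$, $\cV_0$ in $L^{\tilde p/(\tilde p-2)}$. The bounds and the convergence follow from the H\"older and HLS inequalities. For compactness, approximate the coefficients by $C_c^\infty$ functions. Then use Rellich's theorem and the compactness of convolution with $I_\alpha$ on $L^2$ of a ball.

(ii) For $\cQ$ this is H\"older's inequality. Since $2p\,\cD(u)=\|I_{\alpha/2}*|u|^p\|_2^2$, the functional $\cD$ is convex and $\int A_{|u|}|\phi|^p\le2p\,\cD(u)^{1/2}\cD(\phi)^{1/2}$. Combine this with $|\cD'(u)\phi|\le(2p\,\cD(u))^{1-1/p}(\int A_{|u|}|\phi|^p)^{1/p}$.
\end{proof}

\begin{lemma}\label{weak}
Let $u_n,v_n$ be positive, radial and nonincreasing, and let $u_n,v_n\to W$ in $X$.

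$(i)$ There are $\tau_n\to0$ such that $u_n-T_{e^{\tau_n}}v_n\perp\cZ$ in $X$.

$(ii)$ Let $S_n=\cK_F(u_n,v_n)+\cV(u_n,v_n)$ in {\rm(L)}, {\rm(U)}, and $S_n=\cK_F(u_n,v_n)$ in {\rm(S)}. Let $\phi_n\perp\cZ$ be bounded in $X$, and suppose $(\phi_n,\chi)_X-\langle S_n\phi_n,\chi\rangle\to0$ for all $\chi\in C_c^\infty$. Then $\cK_F(u_n,v_n)\phi_n\to0$ in $X^*$.
\end{lemma}

\begin{proof}
(i) Orthogonality to $\partial_iW$ holds by symmetry. The continuous functions $\tau\mapsto(u_n-T_{e^\tau}v_n,ZW)_X$ converge pointwise to a function with a simple zero at $\tau=0$, so they have zeros $\tau_n\to0$.

(ii) Let $\phi_n\rightharpoonup\phi$ in $X$ along a subsequence. By monotonicity, $u_n$ and $v_n$ are uniformly bounded below on each ball. So in (L), (U) we have $\cV(u_n,v_n)\to\theta V_W$ in $L^2_{loc}$. With Lemma \ref{sec} this shows that $\phi$ solves the equation of Lemma \ref{ndW}. Hence $\phi=0$, and Lemma \ref{sec} (i) gives the claim.
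\end{proof}

\section{Proof of Theorem \ref{T1}}

In Sections 4 and 5, unless stated otherwise, $\lambda\to0$ along an arbitrary sequence and $v$ is an arbitrary positive radial solution of $(Q_\lambda)$. We omit the index and pass to subsequences freely. We write $A=A_v$, $V=V_v$, and let $f$ be the right-hand side of $(Q_\lambda)$. Thus $v=g*f$, where $g$ is the Green function of $-\Delta+1$ and $\int g=1$.

Put $b=\frac{N-\alpha}2$ and
\[
y=r^av,\qquad z=r^{\frac{N+\alpha}2}v^p=(r^\kappa y)^p,\qquad \kappa=\tfrac{N+\alpha}{2p}-a .
\]
So $\kappa=0$ in (L), (U), and $\kappa=\frac s{2p}$ in (S). In the variable $t=\ln r+\text{const}$,
\begin{equation}\label{cyl}
A=r^{-b}K*z,\qquad K(t)=c_\alpha\int_{\Sp^{N-1}}(2\cosh t-2\omega_1)^{-b}\,d\omega .
\end{equation}
The kernel $K$ is even, integrable, and decreasing on $(0,\infty)$. It satisfies $K\ge ce^{-b|t|}$ everywhere and $K\le Ce^{-b|t|}$ for $|t|\ge1$. Since $\cD(v)=C\int(K*z)z\,dt\le C\int z^2dt$, we have
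\begin{equation}\label{Gy}
G(v)\le C\int_0^\infty r^{s}y^{d_G}\frac{dr}r\ \text{ in (U), (S)},\qquad G(v)=C\int_0^\infty r^{-s}y^{d_G}\frac{dr}r\ \text{ in (L)}.
\end{equation}

\begin{lemma}\label{apr}
For small $\lambda$ we have $\beta\le C\lambda$. Moreover, $y\le C\min\{1,\sqrt\lambda\,r\}$ in {\rm(L)}, and $y\le C\min\{1,\sqrt\lambda/r\}$ in {\rm(U)}, {\rm(S)}.
\end{lemma}

\begin{proof}
Lemma \ref{ptw} gives $y\le C_\delta$ for $r\ge\delta$ in (L), and $y\le C$ for $r\le1$ in (U), (S). The radial bounds $v\le C\|\nabla v\|_2r^{-(N-2)/2}$ and $v\le C\|v\|_2r^{-N/2}$ then reduce everything to $\beta\le C\lambda$. We prove this from \eqref{poh}.

(L) Let $\phi=(v-v(\delta))_+$. On $B_\delta$ we have $v^q\le(1+\delta)v^{q-2}\phi^2+C_\delta$, and $\int_{r>\delta}v^q\le C_\delta$. By \eqref{hardy} and Poincar\'e's inequality,
\[
\beta=\tfrac sq\lambda\int v^q\le\tfrac sq(1+\delta)(1+C\delta^2)\beta+C_\delta\lambda .
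\]
Since $s<q$, it suffices to fix $\delta$ small.

(U) Since $v\le Cr^{-a}$ in $B_1$ and $v\le C$ outside $B_1$, we have $\int v^\sigma\le C(1+\beta)$ for $2\le\sigma<2^*$. Hence $\beta\le C\lambda(1+\beta)$.

(S) The same bound on $\int v^\sigma$ holds. Since $s<2p$, Lemma \ref{ptw} gives $R$ and $\epsilon>0$, independent of $\lambda$, such that $\frac s{2p}\lambda V\le1-\epsilon$ outside $B_R$. From $\beta=\frac s{2p}\lambda\int Vv^2$ and the HLS inequality,
\[
\epsilon\beta\le\lambda\int_{B_R}Av^p\le C\lambda\|v\|_{L^{\tilde p}(B_R)}^p\|v\|_{\tilde p}^p\le C\lambda(1+\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $(I)$]
By \eqref{poh} it suffices to show $G(v)\le C\beta$. Suppose $s\ge2$. In (U), (S), Lemma \ref{apr} and $s<d_G$ give $r^{s-2}y^{d_G-2}\le C$. So $G(v)\le C\int r^2y^2\frac{dr}r=C\beta$ by \eqref{Gy}. In (L) we get in the same way $G(v)\le C\int v^2|x|^{-2}dx\le C\beta$, by Hardy's inequality.

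There remain (U), (S) with $N=3$ and $1\le s<2$. The part $r\ge1$ of \eqref{Gy} is again at most $C\beta$. For $r\le1$, the maximum principle outside $B_r$ gives $v(r)/g(r)\le v(1)/g(1)\le C\sqrt\beta$, so $y^2\le C\beta/r$. Since $d_G>2$, this part is at most $C\int_0^1\min\{1,\beta/r\}^{d_G/2}dr\le C\beta$.
\end{proof}

From now on $s<k$. Define $r_0$, and with it $\rho$, by $v(0)=r_0^{-a}W(0)$. The function $w=T_\rho^{-1}v$ satisfies $w\le C(1+r)^{-a}$ and
\begin{equation}\label{resc}
(w,\cdot)_X+\rho^2(w,\cdot)_Y=F'(w)+\lambda\rho^sG'(w).
\end{equation}

\begin{lemma}\label{first}
We have $\rho\to0$, and $w\to W$ locally uniformly. In {\rm(L)} also $V_w\to1$ locally uniformly.
\end{lemma}

\begin{proof}
(U), (S). Let $\sigma=q$ in (U) and $\sigma=\tilde p$ in (S). Since $d_G\ge\sigma>2$ and $\beta\le1$,
\[
\beta\le C\lambda\|v\|_\sigma^{d_G}\le C\lambda v(0)^{d_G(1-2/\sigma)}\beta .
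\]
So $v(0)\to\infty$ and $\rho\to0$. In (U), $ap>\alpha$, so $A_w$ is bounded. In (S), Lemma \ref{apr} gives $z\le C$. Hence $w^p\le C\min\{1,\rho^{-s/2}r^{-(N+\alpha)/2}\}$ and $\lambda\rho^sA_w\le C\lambda\rho^{s/2}\to0$.

By elliptic estimates and dominated convergence, $w$ converges in $C^1_{loc}$ to a positive radial classical solution $w_0$ of $-\Delta w_0=F'(w_0)$ with $w_0(0)=W(0)$. Then $w_0=W$, by Lemma \ref{class} (ii) in (U) and by ODE uniqueness in (S).

(L) Let $H=v(0)$. From $v\le\min\{H,Cr^{-a}\}$ we get $A\le CH^{2-p}$. With $\vartheta=\min\{p-1,q-2\}$ this gives $f\le CH^{1-\vartheta}v^\vartheta+\lambda Hv^{q-2}$. Since $v\le C\sqrt\lambda\,r^{-(N-2)/2}$ and $q<2^*$,
\[
H=\int gf\le CH^{1-\vartheta}\lambda^{\vartheta/2}+C\lambda H .
\]
Thus $H\le C\sqrt\lambda$ and $\rho\to0$.

By Helly's theorem $w\to w_0$ pointwise. Since $ap>\alpha$, we have $A_w\to A_0:=I_\alpha*w_0^p$ locally uniformly. The equation at $0$, where $\Delta w\le0$, gives $A_0(0)\ge W(0)^{2-p}$. So $A_0>0$ everywhere, and Lemma \ref{ptw} gives $w_0>0$. Passing to the limit in \eqref{resc} in the sense of distributions, we get $w_0=A_0^{1/(2-p)}$ a.e., hence for all $r>0$ by monotonicity. As $w_0\le W(0)$, it follows that $A_0(0)=W(0)^{2-p}$. Finally $\frac p{2-p}=\frac{N+\alpha}{N-\alpha}$, so Lemma \ref{class} (i) gives $w_0=W$. Monotone functions that converge pointwise to a continuous function converge locally uniformly.
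\end{proof}

We now regard $y$ and $z$ as functions of $t=\ln(r/r_0)$. Then $y\le C$, and $y$ converges locally uniformly to the positive function $e^{at}W(e^t)$. The next three lemmas describe a neck after this first bubble.

\begin{lemma}\label{decay}
For each $\gamma\in(0,a)$ there is $\epsilon>0$ with the following property. Fix $t_*$. If $\lambda$ is small and $y\le\epsilon$ on $[t_*,\ell]$, then
\[
y(t)\le C\omega(t)\quad\text{on }\R,\qquad \omega(t):=e^{-\gamma t}+e^{\gamma(t-\ell)},
\]
with $C$ independent of $\lambda$ and $\ell$.
\end{lemma}

\begin{proof}
The quotient $y/\omega$ attains its maximum at some $t_0$. Let $h_0$ be a large constant. If $t_0\notin[t_*+h_0,\ell-h_0]$, then $\omega(t_0)\ge c$ and we are done. We show that the other case is impossible. In that case
\[
y(t_0+h)\le e^{\gamma|h|}y(t_0)\ \text{ for all }h,\qquad |y'|\le\gamma y\ \text{ and }\ y''\le\gamma^2y\ \text{ at }t_0 .
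\]
We have $r^{a+2}\Delta v=y''+(N-2-2a)y'-a(N-2-a)y$. So at $r=r_0e^{t_0}$,
\begin{equation}\label{low}
\mu V+\nu v^{q-2}=1-\frac{\Delta v}v\ge\begin{cases}1+(a^2-\gamma^2)r^{-2}&\text{in (U), (S)},\\ 1-Cr^{-2}=1-o(1)&\text{in (L)}.\end{cases}
\end{equation}
By \eqref{cyl}, at the same point,
\[
V=r^{-n}y(t_0)^{p-2}\int K(h)e^{p\kappa h}y(t_0+h)^p\,dh,\qquad n:=2a(p-1)-\alpha .
\]
Here $n=0,\,2,\,2-s$ in (L), (U), (S) respectively.

If $p<2$, we use $y(t_0+h)^p\le y(t_0)^{2-p}e^{(2-p)\gamma|h|}y(t_0+h)^{2p-2}$ and $p\kappa+(2-p)\gamma<b-n\le b$. Splitting the integral at $|h|=h_0$ gives $V\le\delta r^{-n}$, where $\delta\to0$ as $\epsilon\to0$ and $h_0\to\infty$. The same bound is immediate in (U) with $p\ge2$. In (S) with $p\ge2$, the bound $z\le C$ gives $V=r^{s/2-2}y^{p-2}K*z\le Cr^{s/2-2}$.

The term $\nu v^{q-2}$ is $o(1)$ in (L), at most $C\lambda r^{s-2}$ in (U), and at most $\epsilon^{q-2}r^{-2}$ in (S). Altogether, the left side of \eqref{low} is at most $\delta+o(1)$ in (L), and at most $(\delta+\epsilon^{q-2})r^{-2}+C\lambda(1+r^{-2})$ in (U), (S). This contradicts \eqref{low} for small $\epsilon$, large $h_0$ and small $\lambda$.
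\end{proof}

\begin{lemma}\label{grad}
In case {\rm(L)}, under the assumptions of Lemma \ref{decay},
\[
|\nabla v|\le Cr^{-a-1}\min\{1,\omega(t)\}\qquad\text{for }r\ge r_0 .
\]
\end{lemma}

\begin{proof}
Let $\bar r=r_0+r$ and $\Omega=\bar r^{-a}\min\{1,\omega(\ln(\bar r/r_0))\}$. Then $v\le C\Omega$ and $|\nabla\ln\Omega|\le C/\bar r$. By Lemmas \ref{ptw} and \ref{first}, $\sup V\le1+o(1)$. Hence $f\le C\Omega$, and
\[
|\nabla f|\le\theta'|\nabla v|+v^{p-1}|\nabla A|\qquad\text{with a fixed }\theta'<1 .
\]
Let $d=\min\{\bar r,j\}$, $j\ge r_0$. Since $|\nabla v|\le|\nabla g|*f\le C\Omega$, the number $\Xi=\sup d|\nabla v|/\Omega$ is finite. Splitting $I_\alpha$ by a smooth cut-off at distance $h$ gives
\[
|\nabla A(x)|\le Ch^\alpha\sup_{|x'-x|\le h}\big(v^{p-1}|\nabla v|\big)(x')+Ch^{-1}A(x).
\]
Take $h=\delta d(x)$ with $\delta\le\frac12$. Using $v^{2p-2}\le C\bar r^{-\alpha}$ and $Av^{p-1}\le C\Omega$, we get
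\[
|\nabla f|\le(\theta'\Xi+C\delta^\alpha\Xi+C/\delta)\,\Omega/d .
\]
Now $|\nabla\ln(\Omega/d)|\le C/r_0\to0$, so $g*(\Omega/d)\le(1+o(1))\Omega/d$. From $\nabla v=g*\nabla f$ with $\delta$ small we obtain $\Xi\le C$, uniformly in $j$. Let $j\to\infty$.
\end{proof}

Define the Poho\v zaev density by
\[
\Pi=|\nabla v|^2-\tfrac{s\lambda}qv^q\ \text{ in (L)},\qquad \Pi=\tfrac{s\lambda}qv^q-v^2\ \text{ in (U)},\qquad\Pi=\tfrac{s\lambda}{2p}Av^p-v^2\ \text{ in (S)}.
\]
By \eqref{poh}, $\int_{\R^N}\Pi=0$.

\begin{lemma}\label{neck}
There is $h_0=h_0(N,\alpha,p)$ such that if $z\ge z(t_1)$ on $[t_1-h_0,t_1+h_0]$ and $R=r_0e^{t_1}$, then
\[
\int_{B_R}\Pi<0<\int_{\R^N\setminus B_R}\Pi .
\]
\end{lemma}

\begin{proof}
Multiply the equation by $rv_r+av$ and integrate over $B_R$. By \eqref{cyl},
\[
\frac1{|\Sp^{N-1}|}\int_{B_R}\Pi=\tfrac12R^Nv_r^2+aR^{N-1}vv_r-\tfrac12R^Nv^2+\tfrac\nu qR^Nv^q+\frac\mu p\int_{-\infty}^{t_1}(K*z)z'\,dt .
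\]
Substitute $v^2=v\Delta v+\mu Av^p+\nu v^q$, and put $\varphi(t)=\ln v$ and $E=(K*z)(t_1)z(t_1)=R^NAv^p$. The right side becomes
\[
\tfrac12R^{N-2}v^2\big((2a-N+2)\varphi'-\varphi''\big)-\nu\big(\tfrac12-\tfrac1q\big)R^Nv^q+\mu\Big(\frac1p\int_{-\infty}^{t_1}(K*z)z'\,dt-\frac E2\Big).
\]
At $t_1$ we have $\varphi'\le0$ and $\varphi''=\frac1p(\ln z)''\ge0$. So it suffices to show that the last bracket is negative. Integrating by parts and using that $K'$ is odd,
\[
\int_{-\infty}^{t_1}(K*z)z'\,dt=E-I,\qquad I:=\iint_{t<t_1<t'}|K'(t'-t)|z(t)z(t')\,dt\,dt' .
\]
(If $K$ is unbounded, apply this to $\min\{K,j\}$ and let $j\to\infty$.) We keep only $t>t_1-h_0$, and use $K(h+h_0)\le Ce^{-bh_0}K(h)$ for $h>0$, $h_0\ge1$. This gives
\[
I\ge(1-Ce^{-bh_0})\,z(t_1)\int_{t_1}^\infty K(t'-t_1)z(t')\,dt' .
\]
By symmetry the same holds with the integral over $(-\infty,t_1)$. Averaging, $I\ge\frac12(1-Ce^{-bh_0})E$. So the bracket is at most $\frac E2\big(\frac{1+Ce^{-bh_0}}p-1\big)$, which is negative for large $h_0$ because $p>1$.
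\end{proof}

\begin{lemma}\label{one}
For each $\gamma<a$ we have $w\le C(1+r)^{-a-\gamma}$ for small $\lambda$. Consequently $w\to W$ in $X$ and in $L^\sigma$ for $\frac N{2a}<\sigma\le\infty$, and $G(w)\to G(W)$.
\end{lemma}

\begin{proof}
Note that $\kappa<a$. We may assume $\gamma=(1-\delta)a>\kappa$ with $\delta$ small. Take $\epsilon$ from Lemma \ref{decay}, and $t_*>0$ such that $e^{at}W(e^t)<\epsilon/2$ for $t\ge t_*$. If $y<\epsilon$ on $[t_*,\infty)$, the bound follows from Lemma \ref{decay} with $\ell\to\infty$.

Otherwise, along a subsequence, there is a first $\ell>t_*$ with $y(\ell)=\epsilon$, and $\ell\to\infty$. We derive a contradiction. Let $t_1$ be a minimum point of $z$ on $[0,\ell]$, and put $R=r_0e^{t_1}$ and $R'=r_0e^\ell$. Comparing with the midpoint and using Lemma \ref{decay},
\begin{equation}\label{mid}
e^{\kappa t_1}y(t_1)\le Ce^{(\kappa-\gamma)\ell/2}\to0 .
\end{equation}
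Hence $t_1\to\infty$. Since $v$ is nonincreasing, $y(t_1)\ge\epsilon e^{-a(\ell-t_1)}$, and \eqref{mid} gives $t_1\le\frac{1+\delta}2\ell+C$. In particular $\ell-t_1\to\infty$, so Lemma \ref{neck} applies at $t_1$.

\emph{Cases} (U), (S). For $t\le t_1$ we have $\omega(t)\le Ce^{a\delta\ell}e^{-\gamma t}$. The inequality $\int_{B_R}\Pi<0$ and Lemma \ref{first} give
\[
c\lambda r_0^s\le\int_{B_R}v^2=Cr_0^2\int_{-\infty}^{t_1}e^{2t}y^2dt\le Cr_0^2e^{((1-a)_++2N\delta)\ell}.
\]
Next, $\int_{r>R}v^2\ge\int_{R'/2<r<R'}v^2\ge cR'^2$. The second inequality of Lemma \ref{neck}, \eqref{Gy} and $y\le C$ give
\[
\int_{r>R}v^2\le s\lambda G(v)\le C\lambda\Big(R'^s+R'^{s-2}\int_{r>R'}v^2\Big)\le C\lambda R'^{s-2}\int_{r>R}v^2 .
\]
So $\lambda\ge cR'^{2-s}$, and therefore $e^{(2-s)\ell}\le Ce^{((1-a)_++2N\delta)\ell}$. Since $s<k$ implies $2-s>(1-a)_+$, this is impossible for small $\delta$.

\emph{Case} (L). For $t\ge0$, the bound $V\le C$ gives $y^{2-p}\ge cK*z\ge ce^{-bt}$, that is, $y\ge ce^{-at}$. By \eqref{mid}, $t_1\ge\frac{1-\delta}2\ell-C$. The inequality $\int_{B_R}\Pi<0$ and Lemma \ref{first} give
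\[
cr_0^{-2}\le\int_{B_R}|\nabla v|^2\le s\lambda G(v)\le C\lambda r_0^{-s}.
\]
So $\lambda\ge cr_0^{s-2}$. By the second inequality of Lemma \ref{neck} and by Lemma \ref{grad},
\[
cr_0^{-2}e^{-s\ell}\le c\lambda R'^{-s}\le\tfrac{s\lambda}q\int_{r>R}v^q\le\int_{r>R}|\nabla v|^2\le Cr_0^{-2}\big(e^{-2(1+\gamma)t_1}+e^{-2\ell}\big).
\]
Here we used $\gamma>1$. Since $a\ge\frac32$, we have $(1+\gamma)(1-\delta)\ge2$ for small $\delta$. Thus $e^{-s\ell}\le Ce^{-2\ell}$, which contradicts $s<2$.

The bound is proved, and dominated convergence gives the convergence in $L^\sigma$. The exponents $q$ and $\tilde p$ both exceed $\frac N{2a}$ when $s<k$, so $F(w)\to F(W)$ and $G(w)\to G(W)$. By \eqref{poh}, $\|w\|_X\to\|W\|_X$, and hence $w\to W$ in $X$.
\end{proof}

It remains to find $\rho$. Let $\|u\|_\rho=\|T_\rho u\|$, with scalar product $(\cdot,\cdot)_\rho$. Define the projected bubble $P\in H^1$ by $(P,\cdot)_\rho=(W,\cdot)_X$, and put $\hat\beta=\rho^2\|P\|_Y^2$. Define $\cR u\in H^1$ by $(\cR u,\cdot)_{H^1}=(u,\cdot)_Y$. Then $\|\cR u\|\le\|u\|_Y$ and $(u,\cR u)_Y=\|\cR u\|^2$.

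\begin{lemma}\label{proj}
As $\rho\to0$, $\hat\beta\simeq B_*\rho^2\ln\frac1\rho$ in {\rm(U)}, {\rm(S)} with $N=4$, and $\hat\beta\simeq B_*\rho^k$ otherwise. Moreover,
\[
\hat\beta^{-1/2}(W-P)\rightharpoonup0\ \text{ in }X,\qquad \hat\beta^{-1}\|\cR T_\rho P\|^2\to\tfrac{2-k}4 .
\]
If $W\in H^1$, then $\|W-P\|_\rho^2=o(\hat\beta)$.
\end{lemma}

\begin{proof}
Let $\zeta=\rho^2|\xi|^2$ in (L) and $\zeta=\rho^2|\xi|^{-2}$ in (U), (S). Then $\widehat P=\widehat W/(1+\zeta)$. Write Plancherel's formula as $\|W\|_X^2=\int d\varpi(\xi)$. Then
\[
\hat\beta=\int\frac{\zeta\,d\varpi}{(1+\zeta)^2},\qquad \|W-P\|_X^2=\int\frac{\zeta^2d\varpi}{(1+\zeta)^2},\qquad \|\cR T_\rho P\|^2=\int\frac{\zeta^2d\varpi}{(1+\zeta)^3}.
\]
If $W\in H^1$, then $\int\zeta\,d\varpi=\rho^2B_*$ and $\|W-P\|_\rho^2=\int\zeta^2(1+\zeta)^{-1}d\varpi$. All claims follow by dominated convergence.

Otherwise $d\varpi=(2\pi)^{-N}|\widehat{\Delta W}|^2|\xi|^{-2}d\xi$, where $\Delta W\in L^1$ and $-\int\Delta W=(N-2)|\Sp^{N-1}|c_0$. For $N=4$ the first integral is $\simeq2\pi^2c_0^2\rho^2\ln\frac1\rho$, and the other two are $O(\rho^2)$. For $N=3$, put $|\xi|=\rho t$. The three integrals are asymptotic to $8c_0^2\rho$ times
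\[
\int_0^\infty\frac{t^2dt}{(1+t^2)^2}=\frac\pi4,\qquad\int_0^\infty\frac{dt}{(1+t^2)^2}=\frac\pi4,\qquad\int_0^\infty\frac{t^2dt}{(1+t^2)^3}=\frac\pi{16}.
\]
The weak convergence follows from $|(W-P,\chi)_X|=\rho^2|(P,\chi)_Y|\le\hat\beta^{1/2}\rho\|\chi\|_Y$ for $\chi\in C_c^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $(II)$]
By Lemma \ref{weak} (i), we may change $\rho$ by a factor $1+o(1)$ so that $w-W\perp\cZ$. By Lemma \ref{sec} (ii), \eqref{poh} and $d_G>2$,
\begin{equation}\label{small}
\|\lambda G'(v)\|_{H^{-1}}\le C\lambda^{1/d_G}\beta^{1-1/d_G}=o(\sqrt\beta).
\end{equation}
Put $\eta=\|w-P\|_\rho+\hat\beta^{1/2}$, so that $\sqrt\beta\le\eta$. Let $\psi=(w-P)/\eta$ and $\phi=(w-W)/\eta$. Let $S$ be the operator of Lemma \ref{weak} for the pair $(w,W)$. By \eqref{resc} and \eqref{small},
\begin{equation}\label{psieq}
(\psi,\cdot)_\rho=S\phi+o(1)\quad\text{in the norm dual to }\|\cdot\|_\rho .
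\end{equation}
Lemma \ref{proj} gives $\psi-\phi\rightharpoonup0$ in $X$, and $\rho^2(\psi,\chi)_Y\to0$ for $\chi\in C_c^\infty$. So Lemma \ref{weak} (ii) applies, and $\cK_F\phi\to0$ in $X^*$. In (S), and whenever $p\ge2$, we conclude from \eqref{psieq} that $\|\psi\|_\rho\to0$.

In the remaining cases, (L) and (U) with $p<2$, we have $W\in H^1$. Thus $\|\psi-\phi\|_\rho\to0$. By \eqref{hardy} and its analogue for $W$, both $\int V_w\chi^2$ and $\int V_W\chi^2$ are at most $\|\chi\|_\rho^2$. Since $\phi$ is adapted, \eqref{adapt} and \eqref{psieq} give
\[
\|\psi\|_\rho^2=\int\cV\phi\psi+o(1)\le\theta\|\psi\|_\rho^2+o(1).
\]
So again $\|\psi\|_\rho\to0$.

We have shown $\|w-P\|_\rho=o(\hat\beta^{1/2})$. By Lemma \ref{proj},
\begin{equation}\label{quarter}
\beta\simeq\hat\beta,\qquad \|\cR v\|^2=\big(\tfrac{2-k}4+o(1)\big)\beta,
\end{equation}
and $w\to W$ in $H^1$ if $W\in H^1$. On the other hand $\beta=s\lambda\rho^sG(w)\simeq G_*\lambda\rho^s$. Equating this with the asymptotics of $\hat\beta$ gives $\rho\simeq\rho_\lambda$. In the logarithmic case one first takes logarithms to get $(2-s)\ln\frac1\rho\simeq\ln\frac1\lambda$. Lemmas \ref{sym} and \ref{one} give the remaining statements.
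\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $s<k$ and $\rho=\rho_\lambda$. Let $v'$ be a radial solution for the parameter $\lambda'=e^\Lambda\lambda$, with coefficients $(\mu',\nu')$, and let $\tilde v=T_{e^\tau}v$. We assume $\Lambda\to0$ and $\tau\to0$. By Theorem \ref{T1}, $T_\rho^{-1}v'$ and $T_\rho^{-1}\tilde v$ tend to $W$ in $X$, and $\beta':=\|v'\|_Y^2\simeq\beta$. By \eqref{scal},
\begin{equation}\label{dil}
J_{\lambda'}'(\tilde v)=(1-e^{-2\tau})(\tilde v,\cdot)_Y-\lambda(e^\Lambda-e^{-s\tau})G'(\tilde v).
\end{equation}
Also by \eqref{scal}, estimates \eqref{small} and \eqref{quarter} hold for $\tilde v$, and $\mu'\int V_{\tilde v}\phi^2\le(1+o(1))\|\phi\|^2$.

\begin{lemma}\label{lin}
Let $\psi\in H^1$ be adapted to $(v',\tilde v)$, with $T_\rho^{-1}\psi\perp\cZ$ in $X$. Suppose that for some bounded numbers $\xi$,
\[
\cL_{\lambda'}(v',\tilde v)\psi=\xi\beta^{-1/2}(\tilde v,\cdot)_Y+o(1)\quad\text{in }H^{-1}.
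\]
Then $\psi=\xi\beta^{-1/2}\cR\tilde v+o(1)$ in $H^1$.
\end{lemma}

\begin{proof}
Let $n=1+\|\psi\|$ and $\phi=\psi/n$. Since $v'$ and $\tilde v$ are bounded in $H^1$, we have $\lambda'\cK_G\phi\to0$ in $H^{-1}$. Test the equation with $T_\rho\chi$, where $\chi\in C_c^\infty$. As $\|T_\rho\chi\|_Y=O(\rho)$, both scalar products in $Y$ tend to zero. In (S) we have $|T_\rho\chi|\le C\min\{v',\tilde v\}$, so by \eqref{adapt} and \eqref{hardy},
\[
\Big|\lambda'\int\cV\phi\,T_\rho\chi\Big|^2\le\lambda'\int\cV\phi^2\cdot\lambda'\int\cV(T_\rho\chi)^2\le C\lambda'\big(G(v')+G(\tilde v)\big)\to0 .
\]
Thus Lemma \ref{weak} (ii) applies to $T_\rho^{-1}\phi$, and $\cK_F\phi\to0$ in $X^*\subset H^{-1}$. We are left with
\[
(-\Delta+1-\mu'\cV)\psi=\xi\beta^{-1/2}(\tilde v,\cdot)_Y+o(n)\quad\text{in }H^{-1}.
\]
If $p\ge2$, then $\cV=0$ and $\psi=\xi\beta^{-1/2}\cR\tilde v+o(n)$. So $n$ is bounded and the claim follows. If $p<2$, then $k=2$, because $s<k=1$ forces $p>2$. By \eqref{quarter}, $\beta^{-1/2}\cR\tilde v\to0$. Testing with $\psi$ and using \eqref{adapt} gives $(1-\theta-o(1))\|\psi\|\le o(n)$. So $\psi\to0$, which is the claim.
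\end{proof}

\begin{lemma}\label{cmp}
Suppose $\lambda\to0$, $\Lambda\to0$ and $(\lambda',v')\ne(\lambda,v)$. Then $\Lambda\ne0$ eventually, and there are numbers $\tau$ such that
\[
\frac\tau\Lambda\to\frac1{k-s},\qquad\|v'-T_{e^\tau}v\|\le C|\Lambda|\sqrt\beta,\qquad\frac{\beta'-\beta}{\Lambda\beta}\to\frac k{k-s}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weak} (i), choose $\tau\to0$ so that $\psi=v'-\tilde v$ satisfies $T_\rho^{-1}\psi\perp\cZ$. Put $\eta=|\tau|+|\Lambda|+\beta^{-1/2}\|\psi\|>0$. By \eqref{dil} and \eqref{small},
\[
\cL_{\lambda'}(v',\tilde v)\psi=-J_{\lambda'}'(\tilde v)=-2\tau(\tilde v,\cdot)_Y+o(\eta\sqrt\beta).
\]
Lemma \ref{lin}, applied to $\psi/(\eta\sqrt\beta)$, gives $\psi=-2\tau\cR\tilde v+o(\eta\sqrt\beta)$. Hence $\eta\le C(|\tau|+|\Lambda|)\to0$, and by \eqref{quarter},
\begin{equation}\label{cross}
2(\tilde v,\psi)_Y=-(2-k)\tau\beta+o(\eta\beta).
\end{equation}
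We compute $\beta'$ in two ways. First,
\[
\beta'=e^{2\tau}\beta+2(\tilde v,\psi)_Y+\|\psi\|_Y^2=\big(1+k\tau+o(\eta)\big)\beta .
\]
Second, convexity of $G$ and \eqref{small} give $\lambda'|G(v')-G(\tilde v)|=o(\eta\beta)$. So by \eqref{poh},
\[
\beta'=s\lambda'G(v')=e^{\Lambda+s\tau}\beta+o(\eta\beta)=\big(1+\Lambda+s\tau+o(\eta)\big)\beta .
\]
Thus $(k-s)\tau=\Lambda+o(\eta)$. It follows that $0<\eta\le C|\Lambda|$, and all claims follow.
\end{proof}

The next two lemmas concern a fixed $\lambda$ and a fixed solution $v$.

\begin{lemma}\label{fixed}
Let $\lambda_n\to\lambda$, and let $u_n,v_n\to v$ in $H^1$ be bounded in $L^\infty$. Suppose that $u_n$ and $v_n$ are obtained from radial solutions, with parameters tending to $\lambda$, by dilations or translations tending to the identity. Put $\cL_n=\cL_{\lambda_n}(u_n,v_n)$. If $\psi_n\rightharpoonup\psi$ in $H^1$ and $\cL_n\psi_n\to h$ in $H^{-1}$, then $L_v\psi=h$ and $\psi_n\to\psi$ in $H^1$.
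\end{lemma}

\begin{proof}
By \eqref{adapt} and Lemma \ref{ptw}, $\mu_n\cV(u_n,v_n)\le\theta'<1$ outside a fixed ball. Inside the ball, $u_n,v_n$ are bounded below and $A_{u_n},A_{v_n}$ are bounded. So $\cV(u_n,v_n)$ is bounded in $L^\infty$, and it tends to $\theta V_v$ in $L^2_{loc}$. With Lemma \ref{sec} (i) we get $\cL_n\psi_n\rightharpoonup L_v\psi$ and $\cL_n\psi\to L_v\psi$ in $H^{-1}$. Hence $L_v\psi=h$ and $\cL_n(\psi_n-\psi)\to0$. Test with $\psi_n-\psi$. By Lemma \ref{sec} (i) and Rellich's theorem, $(1-\theta')\|\psi_n-\psi\|^2\le o(1)$.
\end{proof}

\begin{lemma}\label{Zv}
We have $\partial_iv,Zv\in H^1$, $L_v\partial_iv=0$ and $L_vZv=2(v,\cdot)_Y-s\lambda G'(v)$.
\end{lemma}

\begin{proof}
Let $\psi_\tau=(T_{e^\tau}v-v)/\tau$. By \eqref{dil} with $\Lambda=0$, $\cL_\lambda(T_{e^\tau}v,v)\psi_\tau\to2(v,\cdot)_Y-s\lambda G'(v)$ in $H^{-1}$ as $\tau\to0$. Also $\psi_\tau\to Zv$ in the sense of distributions. If $\|\psi_\tau\|\to\infty$ along a sequence, then $\psi_\tau/\|\psi_\tau\|\rightharpoonup0$, and Lemma \ref{fixed} makes this convergence strong, which is absurd. So $\psi_\tau$ is bounded, and Lemma \ref{fixed} gives the claim for $Zv$. Translations are treated in the same way.
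\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence is Theorem A. Uniqueness for small $\lambda$ follows from Lemma \ref{sym} and from Lemma \ref{cmp} with $\Lambda=0$.

Suppose that along a sequence $\lambda\to0$ there is $\phi\in\ker L_v$ outside the span of the $\partial_iv$. Let $w=T_\rho^{-1}v$. The operators $Z,\partial_1,\dots,\partial_N$ are skew-symmetric in $X$, and $w\to W$ in $X$. So the matrix of scalar products in $X$ of $Zw,\partial_iw$ with $ZW,\partial_jW$ tends to the Gram matrix of the latter functions, and it is invertible. After subtracting a combination of the $\partial_iv$ from $\phi$, we can therefore write
\[
\phi=\tau Zv+\psi,\qquad T_\rho^{-1}\psi\perp\cZ,\qquad\eta:=|\tau|+\beta^{-1/2}\|\psi\|>0,
\]
where $\tau$ now denotes a coefficient. By Lemma \ref{Zv} and \eqref{small}, $L_v\psi=-2\tau(v,\cdot)_Y+o(\eta\sqrt\beta)$. Lemma \ref{lin} with $v'=\tilde v=v$ gives $\psi=-2\tau\cR v+o(\eta\sqrt\beta)$. Hence $\eta\le C|\tau|$, and \eqref{cross} holds with $\tilde v=v$.

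By \eqref{scal} and \eqref{poh}, $(v,Zv)_Y=\beta$ and $s\lambda G'(v)Zv=s\beta$. Since $L_v$ is symmetric,
\[
0=\langle L_vZv,\phi\rangle=(2-s)\tau\beta+2(v,\psi)_Y-s\lambda G'(v)\psi=(k-s)\tau\beta+o(\eta\beta).
\]
So $\tau=o(\eta)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Lemma \ref{cmp} holds along all sequences. So there are $\lambda_0,\Lambda_0,C$ such that for $\lambda<\lambda_0$ and $|\Lambda|<\Lambda_0$ one can find $\tau$ with $|\tau|+\|v_{e^\Lambda\lambda}-T_{e^\tau}v_\lambda\|\le C|\Lambda|$. Hence $\lambda\mapsto v_\lambda$ is continuous in $H^1$. By Theorem \ref{T1} it is locally bounded in $L^\infty$ if $\lambda_0$ is small.

Fix $\lambda<\lambda_0$ and let $\lambda_n\to\lambda$. The quotients $\psi_n=(v_{\lambda_n}-v_\lambda)/(\lambda_n-\lambda)$ are radial and satisfy
\[
\cL_{\lambda_n}(v_{\lambda_n},v_\lambda)\psi_n=G'(v_\lambda).
\]
If they were unbounded, Lemma \ref{fixed} would show that a subsequence of $\psi_n/\|\psi_n\|$ converges strongly to a nonzero radial element of $\ker L_{v_\lambda}$. Theorem \ref{T2} excludes this. So, by Lemma \ref{fixed} again, $\psi_n$ converges in $H^1$ to the unique radial solution $\dot v_\lambda$ of $L_{v_\lambda}\dot v_\lambda=G'(v_\lambda)$. The same argument, applied to $\dot v_{\lambda_n}$, shows that $\dot v_\lambda$ is continuous. Thus the curve is $C^1$.

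By Lemma \ref{cmp}, the quotient $(\beta_{e^\Lambda\lambda}-\beta_\lambda)/(\Lambda\beta_\lambda)$ is arbitrarily close to $\frac k{k-s}$ when both $\lambda$ and $\Lambda\ne0$ are small. Letting first $\Lambda\to0$ gives the limit of $\lambda\beta_\lambda^{-1}d\beta_\lambda/d\lambda$.

By uniqueness, $v_\lambda$ is the ground state. Hence $dm_\lambda/d\lambda=-G(v_\lambda)=-\beta_\lambda/(s\lambda)$. Since $m_\lambda\to m_0$, l'H\^opital's rule gives $m_0-m_\lambda\simeq\frac{k-s}{ks}\beta_\lambda$. Finally, by \eqref{poh},
\[
m_\lambda=\Big(\frac12-\frac1{d_F}\Big)\big(\|v_\lambda\|_X^2+\beta_\lambda\big)+\Big(\frac{d_G}{d_F}-1\Big)\frac{\beta_\lambda}s,\qquad m_0=\Big(\frac12-\frac1{d_F}\Big)\|W\|_X^2 .
\]
This gives the two statements on $\|v_\lambda\|_X^2$. \qed

\section{Proofs of Other Results and Final Remarks}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $q_0=2+\frac4N$ and $G_q=\frac1q\|\cdot\|_q^q$. Let
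\[
\mathcal E_{q,\lambda}(u)=\max_{t>0}J_\lambda(tu),\qquad \Sigma(u)=\frac{\|\nabla u\|_2}{\|u\|_2},\qquad \lambda_*=\frac{\|\nabla W\|_2^2}{2G_{q_0}(W)} .
\]
By Lieb's sharp HLS inequality \cite{Lieb}, $F(u)\le F(W)(\|u\|_2/\|W\|_2)^{2p}$. Among radial nonincreasing $u\ge0$ with $\|u\|_2=\|W\|_2$, equality holds only for dilates of $W$.

\emph{Step 1. For $\alpha$ close to $N$ there are $\lambda_1<\lambda_*$ and $u_1$ with $\mathcal E_{q_0,\lambda_1}(u_1)<m_0$.}
The function $U=W/\|W\|_2$ does not depend on $\alpha$. The Laplacian $\Delta U$ is not a linear combination of $U$ and $U^{q_0-1}$, since it decays like $r^{-N-2}$. So $U$ does not minimize $\|\nabla u\|_2^2/G_{q_0}(u)$ on the unit sphere of $L^2$. Choose $u\in C_c^\infty$ with $\|u\|_2=1$, and $\bar\lambda$, such that
\[
\frac{\|\nabla u\|_2^2}{2G_{q_0}(u)}<\bar\lambda<\frac{\|\nabla U\|_2^2}{2G_{q_0}(U)} .
\]
Then $\lambda_1=\bar\lambda\|W\|_2^{2-q_0}<\lambda_*$. For $q=q_0$ and $u_1=\|W\|_2T_\rho u$,
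\[
\|W\|_2^{-2}J_{\lambda_1}(tu_1)=\frac{t^2}2-\frac{t^{2p}}{2p}\frac{F(u)}{F(U)}+\rho^2\Big(\frac{t^2}2\|\nabla u\|_2^2-\bar\lambda t^{q_0}G_{q_0}(u)\Big).
\]
As $\alpha\to N$, we have $p\to2$, $F(u)/F(U)\to1$ and $m_0\|W\|_2^{-2}\to\frac14$. The last bracket is negative at $t=1$. So for a small fixed $\rho$ the maximum of the limiting expression is less than $\frac14$. This proves Step 1. We fix such an $\alpha$ and put $\delta=q_0-q$.

\emph{Step 2. For small $\delta>0$, every radial nonincreasing $u\ge0$ with $\Sigma(u)=\delta$ has $\mathcal E_{q,\lambda_1}(u)>m_0$.}
Suppose that this fails along a sequence $\delta\to0$. Normalize $u=T_\delta w$ with $\|w\|_2=\|\nabla w\|_2=\|W\|_2$. Then
\[
0\ge J_{\lambda_1}(u)-m_0=\big(F(W)-F(w)\big)+\delta^2\big(\tfrac12\|W\|_2^2-\lambda_1\delta^{s-2}G_q(w)\big),
\]
and $\delta^{s-2}=\delta^{-N\delta/2}\to1$. Let $w\rightharpoonup w_0$ in $H^1$. By radial compactness, $G_q(w)\to G_{q_0}(w_0)$. Since $F(w)\le F(W)$, we obtain $F(w)\to F(W)$ and $\lambda_1G_{q_0}(w_0)\ge\frac12\|W\|_2^2$.

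Put $x=\|w_0\|_2^2/\|W\|_2^2\in(0,1]$. The Brezis--Lieb lemma for Riesz potentials \cite[Lemma 2.4]{MVS} gives
\[
F(W)=F(w_0)+\lim F(w-w_0)\le\big(x^p+(1-x)^p\big)F(W).
\]
So $x=1$ and $w_0$ is a dilate of $W$. But then $\lambda_1G_{q_0}(w_0)=\frac{\lambda_1}{2\lambda_*}\|\nabla w_0\|_2^2<\frac12\|W\|_2^2$, a contradiction.

\emph{Step 3.} By Step 1, $m_{\lambda_1}\le m_0-c$ for all small $\delta$. If $\Sigma(u)\le\delta$, the Gagliardo--Nirenberg inequality gives $\mathcal E_{q,\lambda_1}(u)\ge m_0-C\delta^s$. Fix $\delta$ small. Then the ground states at $\lambda_1$ have $\Sigma>\delta$, while for small $\lambda$ they have $\Sigma<\delta$ by Theorem \ref{T1}. Both $m_\lambda$ and $\mathcal E_{q,\lambda}$ are nonincreasing in $\lambda$, and $m_\lambda<m_0$ by Theorem \ref{T3}. So Step 2 shows that no positive radial ground state with $\lambda\le\lambda_1$ has $\Sigma=\delta$.

Let $v_n$ be such ground states with $\lambda_n\to\lambda>0$. As an infimum of continuous functions, $m_\lambda$ is upper semicontinuous. The $v_n$ are bounded in $H^1$ and bounded away from $0$, by $J_{\lambda_n}'(v_n)v_n=0$. So a subsequence converges weakly to a solution $v\ge0$, and $G(v_n)\to G(v)$. We have
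\[
m_{\lambda_n}=\big(\tfrac12-\tfrac1{2p}\big)\|v_n\|^2+\big(\tfrac q{2p}-1\big)\lambda_nG(v_n).
\]
If $v=0$, then $\|v_n\|^2=2pF(v_n)+o(1)$, and the sharp HLS inequality gives $\liminf m_{\lambda_n}\ge m_0$. This is false. So $v>0$ and $m_\lambda\le J_\lambda(v)\le\liminf m_{\lambda_n}\le m_\lambda$. Hence $v$ is a ground state, and the convergence is strong.

Consider the set of $\lambda\in(0,\lambda_1]$ that admit a positive radial ground state with $\Sigma\le\delta$, and the corresponding set for $\Sigma\ge\delta$. Both are nonempty and closed in $(0,\lambda_1]$, and by Theorem A they cover this interval. So they intersect. At a common point there are two ground states, one with $\Sigma<\delta$ and one with $\Sigma>\delta$.
\end{proof}

\begin{proof}[Proofs of Propositions \ref{pL}, \ref{pU} and Corollary \ref{cor}]
In (L), the substitution $u(x)=\eps^{\frac{N(2+\alpha)}{4\alpha}}v(\sqrt\eps\,x)$ turns $(P_\eps)$ into $(Q_\lambda)$ with $\lambda=\eps^{\frac{q-q_1}{q_1-2}}$. Then $M(\eps)=\eps^{N/\alpha}\|v_\lambda\|_X^2$. In (U) and (S), the substitution $u(x)=\eps^{a/2}v(\sqrt\eps\,x)$ gives $\lambda=\eps^{-s/2}$ and $M(\eps)=\eps^{-1}\beta_\lambda$. The propositions now follow from Theorems \ref{T1}--\ref{T3}, with
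\begin{equation}\label{Minf}
M_\infty=G_*\Big(\frac{2(2-s)G_*}{sB_*}\Big)^{\frac s{2-s}}\ \text{ if }N=4,\qquad M_\infty=G_*\Big(\frac{G_*}{B_*}\Big)^{\frac s{k-s}}\ \text{ if }N\ne4 .
\end{equation}
For large $\eps$ the function $M$ decreases strictly to $0$, which gives the corollary.
\end{proof}

\begin{remark}
Our proofs give no explicit value of $\lambda_0$. We do not know whether uniqueness holds for all $\lambda>0$ in (U) and (S) when $s<k$. The limits in which a subcritical term dominates \cite[Theorems 2.4 and 2.5]{MM}, and the cases in which both exponents are critical, are not treated here.
\end{remark}

\end{document}
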